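\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Ham}{\hat{\cal H}}
\newcommand{\V}{\hat{\cal V}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal many-body basis for few-body problems with contact forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small systems of strongly interacting ultra-cold atoms are routinely described by exact diagonalization, whose accuracy is decided by the choice of Fock states. The accepted prescription is to keep the states of lowest noninteracting energy. Here we show that it is far from optimal. We solve the selection problem asymptotically for $N$ bosons or mixtures of fermions in a one-dimensional harmonic trap, with contact forces of any finite strength. With $D$ basis states, the energy cut-off leaves an error of order $D^{-1/(2N)}$ in the ground-state energy. A simple explicit rule reduces it to order $D^{-1/3}$ for every $N$. No selection of oscillator Fock states has a better exponent, and we find the exact prefactor of the best one. With local cosine orbitals a similar rule gives order $1/D$, which cannot be improved by any orbitals. All results are derived analytically.
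\end{abstract}

\maketitle

\section{Introduction}
Experiments with ultra-cold atoms can now prepare a chosen number of particles in a quasi-one-dimensional trap and tune their interactions almost at will \cite{Serwane,Wenz,Review}. The standard unbiased description of such systems is the diagonalization of the Hamiltonian in a finite set of Fock states. Since the number $D$ of these states is the main numerical resource, one would like to know which states to keep. Following Refs.~\cite{Haugset,Deuretzbacher}, P\l{}odzie\'n {\it et al.} \cite{Plodzien} showed numerically that a cut-off on the many-body energy is much better than a cut-off on the orbitals. From a comparison with random selections they argued that it is very hard to improve, if this is possible at all. The energy cut-off has since become a standard tool \cite{Chrostowski,Rojo,Rammelmuller}.

For contact forces, however, the convergence remains slow. The error decays as the inverse square root of the highest oscillator level used \cite{Grining,Brauneis}, and a two-parameter trial function can give a lower energy than a diagonalization with a million states \cite{Hryniuk}. Known remedies include an optimized oscillator frequency \cite{Koscik}, renormalized interactions \cite{Ernst,Rojo,Rammelmuller,Brauneis}, and the transcorrelated method, for which an error $M^{-3}$ with $M$ plane waves was observed \cite{Jeszenszki}. They leave intact the growth $D\sim M^N$ of the basis for $N$ trapped particles, so even the last rate amounts only to $D^{-3/N}$. Importance truncation \cite{Roth,Chergui} selects states adaptively, but to our knowledge its convergence law has not been derived. Exponents independent of $N$ are known for electrons, from the sparse-grid theory of Yserentant \cite{Yserentant,Kreusler,Griebel}, and adaptive wavelet approximation of two-electron correlation functions was analyzed in Ref.~\cite{Flad}. These works are the closest to ours in method. We will see that the downward closed selections used in sparse grids are still not optimal for oscillator states.

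In this work we determine the best convergence that a Fock basis can give. For oscillator orbitals we construct an explicit selection with an energy error $O(D^{-1/3})$ for any $N$, whereas the energy cut-off gives order $D^{-1/(2N)}$. We prove that the exponent $1/3$ is optimal and calculate the prefactor of the best selection. We then show that other orbitals allow one to reach $O(1/D)$, and that nothing better is possible. The Hamiltonian is never modified, so all energies remain variational upper bounds.

We proceed in the following order. In Section~II we relate the energy error to the omitted states. In Section~III we introduce the selection rule for bosons and derive its convergence, and in Section~IV we carry it over to fermions and mixtures. Section~V is devoted to the best selection of oscillator states, and Section~VI to other orbitals. In Section~VII we derive the limit common to all Fock bases and discuss the scope of the results. Section~VIII contains conclusions.

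\section{Selection of the basis}
Let $\Ham=\Ham_0+\V$. The Fock states $|{\cal F}\rangle$ are eigenstates of $\Ham_0$ with energies $\varepsilon_{\cal F}\ge1$, finitely many of which lie below any given value. We use the usual norm $\|u\|$ and the energy norm $\|u\|_e^2=\langle u|\Ham_0|u\rangle$. Throughout, $C$ and $c$ are positive constants which may depend on the system and on the level considered, but not on the basis. We show in Section~III that contact forces obey
\begin{equation}\label{Form}
|\langle u|\V|v\rangle|\le C\|\Ham_0^{1/3}u\|\,\|\Ham_0^{1/3}v\|.
\end{equation}
Hence $\Ham_0/2-C\le\Ham\le C\Ham_0$. The Hamiltonian is well defined as a quadratic form and has a discrete spectrum $E_0\le E_1\le\ldots$ with orthonormal eigenstates $\Psi^{(k)}$.

Diagonalization in a subspace ${\cal S}$ overestimates $E_k$ by some $\Delta_k\ge0$. Let $d_k$ be the distance of $\Psi^{(k)}$ from ${\cal S}$ in the energy norm. The standard Rayleigh--Ritz estimate \cite{Strang} states that, once these distances are small enough,
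\begin{equation}\label{RitzUp}
\Delta_k\le C(d_0^2+\ldots+d_k^2).
\end{equation}
For a nondegenerate ground state $\Psi$ the converse also holds,
\begin{equation}\label{RitzLow}
\Delta_0\ge c\,d_0^2 .
\end{equation}
To see this, put ${\cal E}[u]=\langle u|\Ham-E_0|u\rangle$ and write the normalized approximate ground state as $\gamma\Psi+u$ with $u\perp\Psi$. Then $\Delta_0={\cal E}[u]$ is at least $(E_1-E_0)\|u\|^2$ and at least $\|u\|_e^2/2-C\|u\|^2$, so $\Delta_0\ge c\|u\|_e^2$. If $|\gamma|\ge1/2$, then $d_0\le2\|u\|_e$. Otherwise $\|u\|_e\ge1/2$, while $d_0\le\|\Psi\|_e$. Both cases give \eqref{RitzLow}.

When ${\cal S}$ is spanned by eigenstates of $\Ham_0$, more can be said. Define the importance of a Fock state as $I_{\cal F}=\varepsilon_{\cal F}|\langle{\cal F}|\Psi\rangle|^2$, so that $d_0^2$ is the total importance of the omitted states. Along any sequence of selections with $d_0\to0$, or equivalently $\Delta_0\to0$,
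\begin{equation}\label{Importance}
\Delta_0=[1+o(1)]\sum_{{\cal F}\ \mathrm{omitted}}I_{\cal F}.
\end{equation}
Indeed, let $v$ be the omitted part of $\Psi$. Every Fock state with $I_{\cal F}\ne0$ is eventually kept, so the lowest energy present in $v$ tends to infinity and $\|\Ham_0^{1/3}v\|=o(d_0)$. By \eqref{Form}, ${\cal E}[v]=[1+o(1)]d_0^2$. The trial state $\Psi-v$ then gives the upper bound in \eqref{Importance}. For the lower bound, rescale the approximate ground state to $\Psi+u$ with $u\perp\Psi$, so that $\|u\|_e\le Cd_0$. The vector $u'=u+v$ lies in ${\cal S}$, and therefore
\begin{equation*}
{\cal E}[u]={\cal E}[u']+{\cal E}[v]-2\,\mathrm{Re}\langle u'|\V-E_0|v\rangle .
\end{equation*}
The first term is nonnegative and the last is $o(d_0^2)$ by \eqref{Form}. Since $\Delta_0={\cal E}[u]/(1+\|u\|^2)$, Eq.~\eqref{Importance} follows.

A good basis should thus collect the states of large importance. As we now show, these form a very thin subset of the states of low energy.

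\section{Interacting bosons in a harmonic trap}
We begin with $N\ge2$ bosons. In oscillator units
\begin{equation}\label{Hamiltonian}
\Ham=\sum_{l=1}^N\frac{-\partial_l^2+x_l^2}{2}+\sum_{\alpha=\{i,j\}}g_\alpha\,\delta(x_i-x_j),
\end{equation}
where $\alpha$ runs over pairs of particles. Here all $g_\alpha$ equal one finite $g\neq0$ of either sign, and the index is kept for later use. We expand states in products of oscillator orbitals $\varphi_{n_1}\cdots\varphi_{n_N}$, with labels $\bn$, energies $\varepsilon_{\bn}=\sum_l(n_l+1/2)$, and coefficients $u_{\bn}$. A Fock state corresponds to a label together with its permutations. Given a pair $\alpha$, we write $\bn=(n,m;\br)$, where $n=n_i$, $m=n_j$, and $\br$ lists the levels of the $N-2$ spectators. We define
\begin{align}
p(\br)&=\prod_{l\notin\alpha}(1+r_l),\nonumber\\
w_\alpha(\bn)&=\left[1+n+m+(n-m)^2\right]p(\br).\label{Weight}
\end{align}

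The selection rule is to {\it keep a Fock state if $w_\alpha\le T$ for at least one pair $\alpha$}. Our first result is that, for every fixed level $k$ and all large $T$,
\begin{equation}\label{Result1}
D\le CT^{3/2},\qquad \Delta_k\le CT^{-1/2}\le C'D^{-1/3}.
\end{equation}
The rule reflects the known origin of high momenta in two-body collisions \cite{Olshanii}. Two colliding atoms carry large and nearly opposite momenta, of magnitudes $\sqrt{2n}$ and $\sqrt{2m}$, so $|n-m|$ is only of order $\sqrt{n+m}$. The spectators remain weakly excited.

The bound on $D$ is immediate. At most $C\tau^{3/2}$ pairs $(n,m)$ satisfy $1+n+m+(n-m)^2\le\tau$, and so
\begin{equation}\label{Count}
D\le C\sum_{\alpha,\br}\left[\frac{T}{p(\br)}\right]^{3/2}\le C'T^{3/2},
\end{equation}
because $\sum_{\br}p^{-3/2}=\zeta(3/2)^{N-2}$. The bound on $\Delta_k$ takes four steps.

{\it Two-body matrix elements.} Let $t_{nm}(f)=\int\dd x\,\varphi_n\varphi_mf$. We write $\langle k\rangle=(1+k^2)^{1/2}$ and $\|f\|^2_{H^s}=\int\dd k\,\langle k\rangle^{2s}|\hat f(k)|^2$. For $\Lambda\ge1$ and $0\le s\le1$ we claim that
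\begin{equation}\label{TwoBody}
\sum_{n,m\le\Lambda}\left[1+\frac{(n-m)^2}{\Lambda}\right]^s|t_{nm}(f)|^2\le C\Lambda^{1/2}\|f\|_{H^s}^2 .
\end{equation}
Mehler's formula gives $\sum_ne^{-n/\Lambda}\varphi_n^2(x)\le[\pi(1-e^{-2/\Lambda})]^{-1/2}$, and hence $\sum_{n\le\Lambda}\varphi_n^2\le C\Lambda^{1/2}$. The ladder relation for $\varphi_n'$ then gives $\sum_{n\le\Lambda}\varphi_n'^2\le C\Lambda^{3/2}$. The case $s=0$ follows from Bessel's inequality in the index $m$. For $s=1$ we use the oscillator equation in the form
\begin{equation*}
(n-m)\,t_{nm}(f)=\frac12\int\dd x\,f'\,(\varphi_n'\varphi_m-\varphi_n\varphi_m')
\end{equation*}
and apply Bessel's inequality to the undifferentiated orbital in each term. Interpolation between these two weighted $L^2$ bounds gives all other $s$.

We now sum \eqref{TwoBody} over the shells $\Lambda\le1+n+m<2\Lambda$ with $\Lambda=1,2,4,\ldots$. For $\beta>1/2$ this yields
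\begin{equation}\label{Shell}
\sum_{n,m}\frac{|t_{nm}(f)|^2}{(1+n+m)^{\beta}}\le C\|f\|^2 ,
\end{equation}
and for every $\tau>0$ it yields
\begin{equation}\label{PairTail}
\sum_{1+n+m+(n-m)^2>\tau}\frac{|t_{nm}(f)|^2}{1+n+m}\le\frac{C}{\sqrt\tau}\,\|f\|^2_{H^{2/3}} .
\end{equation}
To check \eqref{PairTail}, normalize $\|f\|_{H^{2/3}}=1$. A shell with $\Lambda>\tau/4$ contributes at most $C\Lambda^{-1/2}$. In any other shell the terms present have $(n-m)^2>\tau/2$, so it contributes at most $C\Lambda^{-1/2}(\Lambda/\tau)^{2/3}$. Both geometric series are bounded by $C\tau^{-1/2}$.

{\it Contact amplitudes.} The interaction sees a state $u$ only through the functions
\begin{equation}
u_{\alpha\br}(x)=\sum_{n,m}u_{(n,m;\br)}\,\varphi_n(x)\varphi_m(x).
\end{equation}
Each is the amplitude for finding the pair $\alpha$ at the point $x$ and the spectators in the levels $\br$. The dual form of \eqref{Shell} with $\beta=2/3$ gives $\sum_{\br}\|u_{\alpha\br}\|^2\le C\|\Ham_0^{1/3}u\|^2$, which proves \eqref{Form}. To control the spectators we need two further norms,
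\begin{align*}
\|u\|_{\mathrm{osc},s}^2&=\sum_{\bn}|u_{\bn}|^2\prod_l(1+n_l)^s,\\
\|u\|_{\mathrm{mix},s}^2&=\int\dd\bk\,|\hat u(\bk)|^2\prod_l\langle k_l\rangle^{2s}.
\end{align*}
For one particle $1-\partial^2\le2(1+\hat n)$, and powers $s\le1$ preserve operator inequalities. Therefore $\|u\|_{\mathrm{mix},s}\le C\|u\|_{\mathrm{osc},s}$.

For a function of two variables, the Fourier transform of $u(x,x)$ is proportional to $\int\dd k\,\hat u(k,K-k)$. When $s>1/2$,
\begin{equation}\label{Convolution}
\int\dd k\,\langle k\rangle^{-2s}\langle K-k\rangle^{-2s}\le C\langle K\rangle^{-2s},
\end{equation}
so the Cauchy--Schwarz inequality bounds the $H^s$ norm of $u(x,x)$ by $C\|u\|_{\mathrm{mix},s}$. Applying this for each $\br$ we find, for $1/2<s\le1$,
\begin{equation}\label{Trace}
\sum_{\br}p(\br)^s\,\|u_{\alpha\br}\|_{H^s}^2\le C\|u\|^2_{\mathrm{osc},s}.
\end{equation}

{\it Regularity of eigenstates.} Every eigenstate $\Psi$ satisfies
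\begin{equation}\label{Regularity}
\|\Psi\|_{\mathrm{osc},s}<\infty\qquad\text{for }1/2<s<3/4 .
\end{equation}
The threshold $3/4$ also appears for Coulomb forces \cite{Kreusler}, and we borrow the separation of high and low energies from Ref.~\cite{Yserentant}. If $E$ is the eigenenergy, the Schr\"odinger equation reads
\begin{equation}\label{Schrodinger}
(E-\varepsilon_{\bn})\Psi_{\bn}=\sum_\alpha g_\alpha\,t_{nm}(\Psi_{\alpha\br}),
\end{equation}
where in each term $\bn$ is split according to $\alpha$. Take $\mu>2|E|$. Define $(\hat Au)_{\bn}=(E-\varepsilon_{\bn})^{-1}\sum_\alpha g_\alpha t_{nm}(u_{\alpha\br})$ for $\varepsilon_{\bn}>\mu$, and zero otherwise. Then $\Psi=\Psi_<+\hat A\Psi$, where $\Psi_<$ contains the finitely many components with $\varepsilon_{\bn}\le\mu$. Note that $\varepsilon_{\bn}\ge1+n+m$, and hence $(1+n)(1+m)\le\varepsilon_{\bn}^2$. It follows that
\begin{align*}
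\|\hat Au\|^2_{\mathrm{osc},s}&\le C\mu^{s-3/4}\sum_{\alpha,\br}p(\br)^s\sum_{n,m}\frac{|t_{nm}(u_{\alpha\br})|^2}{(1+n+m)^{5/4-s}}\\
&\le C\mu^{s-3/4}\|u\|^2_{\mathrm{osc},s},
\end{align*}
by \eqref{Shell} and \eqref{Trace}. In the same way $\|\hat Au\|_e^2\le C\mu^{-1/3}\|u\|_e^2$. Whatever the coupling, for large $\mu$ the operator $\hat A$ is a contraction in both norms. The contraction in the energy norm shows that $\Psi=\sum_{j\ge0}\hat A^j\Psi_<$, and the other one then gives \eqref{Regularity}.

We record a localized version for later use. For a smooth compactly supported function $\eta$ and its translates $\eta_{\bxi}(\bx)=\eta(\bx-\bxi)$,
\begin{equation}\label{Decay}
\|\eta_{\bxi}\Psi\|_{\mathrm{mix},2/3}\le Ce^{-c|\bxi|}.
\end{equation}
To prove it, take $\rho=e^{\min(|\bx|,L)}$ in Agmon's identity $\langle\rho\Psi|\Ham-E|\rho\Psi\rangle=\|\Psi\nabla\rho\|^2/2$ \cite{Agmon}. Using $\Ham\ge|\bx|^2/4-C$ and letting $L\to\infty$, we get $\|e^{|\bx|}\Psi\|<\infty$. Thus $\|\eta_{\bxi}\Psi\|$ decays exponentially. On the other hand, $\|\eta_{\bxi}\Psi\|_{\mathrm{mix},7/10}$ is bounded uniformly in $\bxi$, by \eqref{Regularity} and $\langle k+k'\rangle\le2\langle k\rangle\langle k'\rangle$. H\"older's inequality between these two norms gives \eqref{Decay}. The norm in \eqref{Decay} dominates the supremum norm, so $\Psi$ and all $\Psi_{\alpha\br}$ are bounded and decay exponentially.

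{\it Omitted states.} Put $a_{\bn}=\sqrt{\varepsilon_{\bn}}\,\Psi_{\bn}$. For $\varepsilon_{\bn}>2|E|$, Eq.~\eqref{Schrodinger} splits this amplitude into pair components in the manner of Faddeev \cite{Faddeev},
\begin{equation}\label{Components}
a_{\bn}=\sum_\alpha a^\alpha_{\bn},\qquad a^\alpha_{\bn}=\frac{g_\alpha\sqrt{\varepsilon_{\bn}}}{E-\varepsilon_{\bn}}\,t_{nm}(\Psi_{\alpha\br}).
\end{equation}
For large $T$ the condition $w_\alpha>T$ implies $\varepsilon_{\bn}>2|E|$. Using \eqref{PairTail} with $\tau=T/p(\br)$, and then \eqref{Trace} and \eqref{Regularity} with $s=2/3$, we obtain
\begin{equation}\label{Key}
\sum_{w_\alpha(\bn)>T}|a_{\bn}^\alpha|^2\le C\sum_{\br}\sqrt{\frac{p(\br)}{T}}\,\|\Psi_{\alpha\br}\|^2_{H^{2/3}}\le\frac{C'}{\sqrt T}.
\end{equation}
An omitted label has $w_\alpha>T$ for all pairs, so the sum of $|a_{\bn}|^2$ over omitted labels is at most $CT^{-1/2}$. The kept labels are invariant under permutations, so the truncated $\Psi$ is a combination of kept Fock states. Equation~\eqref{RitzUp} now completes the proof of \eqref{Result1}.

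\section{Fermions and mixtures}
The rule extends directly to any mixture of bosonic and fermionic components of equal mass in a common trap, with fixed particle numbers $N_\sigma$. The Hamiltonian is again \eqref{Hamiltonian}, with $g_\alpha$ depending on the two components. Identical fermions do not feel contact forces. From now on $\alpha$ therefore runs only over {\it interacting} pairs, which have $g_\alpha\neq0$ and do not consist of identical fermions. We assume that at least one such pair exists. For the two-component Fermi gas of Ref.~\cite{Plodzien}, a state is kept if $w_\alpha\le T$ for some choice of one $\uparrow$ atom and one $\downarrow$ atom.

None of the estimates \eqref{Count}--\eqref{Key} used the exchange symmetry of $\Psi$. The last step needed only the invariance of the kept labels under permutations of identical particles, which still holds. Hence \eqref{Result1} is valid for every mixture.

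For the lower bounds we need two properties of the ground state. First, it is nondegenerate. This is the classical positivity argument \cite{LiebMattis}. On the connected region where the fermions of each component are ordered, the problem has Dirichlet boundary conditions and a unique, positive ground state, which is automatically symmetric in identical bosons. Thus $\Psi$ can be taken real and has a definite parity, and the same is true of each $\Psi_{\alpha\br}(x)$.

Second, at least one $\Psi_{\alpha\br}$ is not identically zero. Otherwise, by \eqref{Schrodinger}, $\Psi$ would be an eigenstate of $\Ham_0$ which is positive on that region. It would then be the noninteracting ground state, a Gaussian times one Vandermonde determinant for each fermionic component. That function does not vanish identically at the contact of any interacting pair.

\section{The best selection}
We now ask how accurate the ground-state energy can be if the $D$ oscillator Fock states are chosen with full knowledge of the ground state $\Psi$. Define
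\begin{equation}
F_{\alpha\br}(K)=\int\dd x\,e^{-iKx}\,\Psi_{\alpha\br}(x).
\end{equation}
Let $\nu_{\alpha\br}$ be $\prod_\sigma N_\sigma!$ divided by the factorials of the occupation numbers of the spectators. For the two-component Fermi gas it is simply $N_\uparrow!N_\downarrow!$. Our second result is that the minimum over all selections of $D$ states obeys
\begin{equation}\label{Result2}
\lim_{D\to\infty}D^{1/3}\min\Delta_0=3S^{4/3},
\end{equation}
where the constant
\begin{equation}\label{Constant}
S=\frac16\sum_{\alpha,\br}\nu_{\alpha\br}^{-1/4}\int\dd K\left|\frac{g_\alpha F_{\alpha\br}(K)}{\pi}\right|^{3/2}
\end{equation}
is finite and positive. The explicit rule \eqref{Weight} is therefore optimal up to a constant factor. As an example, two bosons have $\Psi(x,x)=\Psi(0,0)e^{-x^2}$, and the limit equals $\frac13(2/\pi)^{1/3}g^2\Psi(0,0)^2$.

As usual in nonlinear approximation \cite{DeVore}, the task is to count large coefficients. Let ${\cal N}(\lambda)$ be the number of Fock states with $I_{\cal F}>\lambda^{-2}$. We show below that
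\begin{equation}\label{Counting}
{\cal N}(\lambda)=[S+o(1)]\,\lambda^{3/2}\qquad(\lambda\to\infty).
\end{equation}
The $j$th largest importance is then asymptotic to $(S/j)^{4/3}$, and the sum over $j>D$ is asymptotic to $3S^{4/3}D^{-1/3}$. This sum is the smallest possible omitted importance, so \eqref{Importance} gives \eqref{Result2}.

{\it Amplitudes of a fast pair.} Fix $\alpha$ and $\br$, and introduce the scaled variables $y=(n+m)/\lambda$ and $z=(n-m)/\sqrt\lambda$. By a {\it window} we mean the set of labels $(n,m;\br)$ for which $(y,z)$ lies in a fixed compact rectangle of the half-plane $y>0$. Both $n$ and $m$ are then of order $\lambda$. Any other pair $\alpha'$ has $w_{\alpha'}\ge c\lambda^2$ there. If $\alpha'$ shares a particle with $\alpha$, this is due to the squared difference in \eqref{Weight}. If it does not, it is due to the product over spectators. Consequently, by \eqref{Key},
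\begin{equation}\label{Others}
\sum_{\mathrm{window}}|a_{\bn}-a^\alpha_{\bn}|^2\le C/\lambda .
\end{equation}

To evaluate $a^\alpha_{\bn}$, put $\kappa_n=\sqrt{2n+1}$. The classical asymptotics of Hermite functions \cite{Szego} reads
\begin{equation*}
\varphi_n(x)=\sqrt{\frac{2}{\pi\kappa_n}}\left[\cos\left(\kappa_nx-\frac{n\pi}{2}\right)+o(1)\right],
\end{equation*}
uniformly on compact sets. Moreover, $|\varphi_n|\le C\kappa_n^{-1/2}$ for $|x|\le\kappa_n/2$, and $|\varphi_n|\le1$ everywhere. Since $f=\Psi_{\alpha\br}$ decays exponentially, the asymptotics may be inserted into $t_{nm}(f)$. The term oscillating with $\kappa_n+\kappa_m$ disappears by the Riemann--Lebesgue lemma, and
\begin{multline*}
\pi\sqrt{\kappa_n\kappa_m}\,t_{nm}(f)\\=\int\dd x\,f(x)\cos\left[(\kappa_n-\kappa_m)x-\frac{(n-m)\pi}{2}\right]+o(1).
\end{multline*}
If the parity of $n-m$ differs from that of $f$, then $t_{nm}(f)=0$ exactly. Otherwise we call the label admissible, and the integral has modulus $|F_{\alpha\br}(\kappa_n-\kappa_m)|$. In a window $\kappa_n\kappa_m/\lambda\to y$ and $\kappa_n-\kappa_m\to z/\sqrt y$. Hence, uniformly over admissible labels,
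\begin{equation}\label{Local}
\lambda^2|a^\alpha_{\bn}|^2=\theta(y,z)+o(1),\quad \theta=\left|\frac{g_\alpha F_{\alpha\br}(z/\sqrt y)}{\pi y}\right|^2 .
\end{equation}

{\it Counting.} If a Fock state corresponds to $\nu$ labels, then $I_{\cal F}=\nu|a_{\bn}|^2$. Thus ${\cal N}(\lambda)$ counts the labels with $\nu|a_{\bn}|^2>\lambda^{-2}$, each with weight $1/\nu$. In a window $\nu=\nu_{\alpha\br}$, except possibly on the $O(\lambda)$ labels with $n=m$. By \eqref{Others}, $\lambda|a_{\bn}-a_{\bn}^\alpha|$ exceeds any fixed positive number on only $O(\lambda)$ labels. Admissible labels have density $\lambda^{3/2}/4$ in the $(y,z)$ plane. The function $\theta$ is continuous, and the set $\nu\theta=1$ has zero area, since it contains at most one $y$ for each $K=z/\sqrt y$. The contribution of a window to ${\cal N}/\lambda^{3/2}$ therefore tends to $1/(4\nu)$ times the area of the part of its rectangle where $\nu\theta>1$. For the whole half-plane this is
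\begin{equation*}
\frac{1}{4\nu}\int\dd K\int_0^{\sqrt\nu|g_\alpha F_{\alpha\br}(K)|/\pi}\!\dd y\,\sqrt y ,
\end{equation*}
which is the term $(\alpha,\br)$ of \eqref{Constant}. Any finite family of windows with distinct $(\alpha,\br)$ is disjoint for large $\lambda$. Hence $\liminf{\cal N}/\lambda^{3/2}\ge S$.

It remains to check that the windows miss nothing. Every counted label has $|a_{\bn}|^2>\lambda^{-2}/N!$. By \eqref{Key}, at most $CL^{-1/2}\lambda^{3/2}$ of them have $w_\alpha>L\lambda$ for all pairs. Together with \eqref{Count} this gives ${\cal N}\le C\lambda^{3/2}$, so $S$ is finite. Each remaining label has $w_\alpha\le L\lambda$ for some $\alpha$, and so $y\le L$ and $|z|\le\sqrt L$. Those with $p(\br)>L'$ number at most $C(L\lambda)^{3/2}\sum_{p(\br)>L'}p^{-3/2}$. Those with $p(\br)\le L'$ and $y<y_0$ number at most $C_{L,L'}\,y_0\lambda^{3/2}$ for large $\lambda$. Choosing first $L$ large, then $L'$ large, and then $y_0$ small makes all three groups arbitrarily small compared with $\lambda^{3/2}$. All other counted labels lie in finitely many windows. This proves \eqref{Counting}, and $S>0$ by Section~IV.

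{\it Conventional cut-offs.} The same formulas show how much is lost by the usual selections. Choose $\alpha$ and $\br$ with $\Psi_{\alpha\br}\ne0$, and a rectangle within the strip $3\le y\le4$ on which $\theta\ge c$. For large $\lambda$ this window has $\lambda<n,m<3\lambda$, and \eqref{Others} and \eqref{Local} give
\begin{equation}\label{Window}
\sum_{\mathrm{window}}|a^\alpha_{\bn}|^2\ge\frac{c}{\sqrt\lambda},\qquad\sum_{\mathrm{window}}|a_{\bn}|^2\ge\frac{c}{\sqrt\lambda}.
\end{equation}
Both the energy cut-off $\sum_ln_l\le\lambda$ and the orbital cut-off $\max_ln_l\le\lambda$ omit this window. Both contain our basis with $T=\lambda$, because $w_\alpha>\sum_ln_l$. Their error is therefore of order $\lambda^{-1/2}$, in agreement with Refs.~\cite{Grining,Brauneis}. Their dimension is of order $\lambda^N$, so for both
\begin{equation}\label{EnergyCut}
cD^{-1/(2N)}\le\Delta_0\le CD^{-1/(2N)} .
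\end{equation}
The gain reported in Ref.~\cite{Plodzien} is thus a gain in the prefactor. A fraction $O(\lambda^{3/2-N})$ of the energy cut-off basis already gives the same order of accuracy.

More generally, call a selection downward closed if lowering the level of any particle in a kept state gives a kept or a Pauli-forbidden state. The hyperbolic crosses $\prod_l(1+n_l)\le T$ of sparse-grid theory are of this type. If such a selection contains one label of the above window, it contains all allowed $(n,m;\br)$ with $n,m\le\lambda$ lying above the spectator levels, and so $D\ge c\lambda^2$. For $\lambda=C\sqrt D$ with large $C$ the whole window is therefore omitted, and \eqref{RitzLow} gives $\Delta_0\ge cD^{-1/4}$. An optimal basis must keep highly excited pairs while dropping many states that lie below them.

\section{Beyond oscillator orbitals}
The exponent $1/3$ is a property of oscillator orbitals, which need $k^2$ levels to reach a momentum $k$. Localized orbitals avoid this cost. Let $b$ be a smooth real function supported in $(-1/2,3/2)$, with $b(1-x)=b(x)$ and with $b(x)^2+b(-x)^2=1$ for $|x|\le1/2$. The local cosines of Coifman and Meyer \cite{Coifman},
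\begin{equation}
\chi_{\xi q}(x)=\sqrt2\,b(x-\xi)\cos\left[\pi(q+\tfrac12)(x-\xi)\right],
\end{equation}
with integer $\xi$ and $q=0,1,\ldots$, form an orthonormal single-particle basis. A product of such orbitals is labeled by $(\bxi,\bq)$. Put $\Xi=\prod_l(1+|\xi_l|)$ and
\begin{multline}\label{Weight2}
\tilde w_\alpha=\left[1+\min(q_i,q_j)\right]\\ \times\Big[\Xi\,(1+|q_i-q_j|)\prod_{l\notin\alpha}(1+q_l)\Big]^{5/4}.
\end{multline}
We again keep a Fock state if $\tilde w_\alpha\le T$ for some interacting pair. Our third result is that, for every fixed level $k$ and all large $T$,
\begin{equation}\label{Result3}
D\le CT,\qquad\Delta_k\le C/T\le C'/D .
\end{equation}

For fixed $\bxi$, $q_i-q_j$, and spectator indices, the number of allowed values of $\min(q_i,q_j)$ is at most $T$ divided by the second factor in \eqref{Weight2}. The sum of these bounds converges because $5/4>1$, which gives $D\le CT$.

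To estimate the error, note that at most $2^N$ cells $\bxi$ overlap at any point and that the cosines of one cell are orthogonal over their common period. Any expansion in the new basis therefore obeys
\begin{equation}\label{Synthesis}
\|u\|_e^2\le C\sum_{\bxi,\bq}\Xi^2\,(1+|\bq|^2)\,|u_{\bxi\bq}|^2 .
\end{equation}
Let $\Psi$ be any eigenstate. Fix $\bxi$, and put $B=\prod_lb(x_l-\xi_l)$ and $v=B\Psi$. The Schr\"odinger equation gives
\begin{equation}\label{Cell}
(1-\tfrac12\nabla^2)v=-\sum_\alpha g_\alpha\delta(x_i-x_j)v+u_0+\sum_{l=1}^N\partial_lu_l ,
\end{equation}
where $u_0=(1+E-|\bx|^2/2)v+\Psi\nabla^2B/2$ and $u_l=-\Psi\partial_lB$. By \eqref{Decay}, the norms $\|\cdot\|_{\mathrm{mix},2/3}$ of $v,u_0,\ldots,u_N$ are at most $Ce^{-c|\bxi|}$.

These functions are supported in a cube of side 2, so we can expand them in Fourier series of period 4 in $\bx-\bxi$. For such functions the discrete version of the mixed norm is bounded by a constant times the continuous one. (Write $v$ as its product with a fixed smooth cut-off and apply the Cauchy--Schwarz inequality to the resulting convolution.) The coefficient $\Psi_{\bxi\bq}$ is a fixed combination of the $2^N$ values $\hat v(\bk)$ with $k_l=\pm\pi(q_l+1/2)$, and \eqref{Cell} implies
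\begin{equation}\label{CellFourier}
\langle\bk\rangle|\hat v(\bk)|\le C\sum_\alpha\frac{|\hat v_\alpha(k_i+k_j,\bk')|}{\langle k_i\rangle}+C\sum_{l=0}^N|\hat u_l(\bk)| .
\end{equation}
Here $v_\alpha$ is the restriction of $v$ to $x_i=x_j$, and $\bk'$ denotes the spectator momenta. With $X=\langle k_i+k_j\rangle\prod_{l\notin\alpha}\langle k_l\rangle$, the discrete form of \eqref{Convolution} gives
\begin{equation}\label{CellTrace}
\sum_{k_i+k_j,\,\bk'}X^{4/3}|\hat v_\alpha|^2\le C\|v\|^2_{\mathrm{mix},2/3}.
\end{equation}

We have $\pi|q_i-q_j|\le|k_i+k_j|$ and $|q_i-q_j|\le\max(q_i,q_j)$. Hence, with $\tau=cT\,\Xi^{-5/4}$, the momenta belonging to an omitted state satisfy
\begin{equation*}
\langle k_i\rangle>\tau X^{-5/4}\ \text{ for every }\alpha,\qquad\prod_l\langle k_l\rangle^{5/4}>\tau .
\end{equation*}
We square \eqref{CellFourier} and sum over these momenta. In the term $\alpha$ we first sum $\langle k_i\rangle^{-2}$ at fixed $k_i+k_j$ and $\bk'$. By the first condition this gives at most $CX^{5/4}/\tau$, and \eqref{CellTrace} applies because $5/4<4/3$. By the second condition, each $u_l$ contributes at most $C\tau^{-1}\|u_l\|^2_{\mathrm{mix},2/3}$. Inserting both bounds into \eqref{Synthesis}, we find that the omitted part of $\Psi$ has squared energy norm at most
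\begin{equation*}
\frac CT\sum_{\bxi}\Xi^{13/4}e^{-c|\bxi|}\le\frac{C'}{T}.
\end{equation*}
Together with \eqref{RitzUp} this proves \eqref{Result3}.

\section{Final remarks}
One may wonder whether still better orbitals exist. They cannot improve the exponent. For {\it any} $D$ Fock states built from {\it any} orbitals of finite energy,
\begin{equation}\label{Result4}
\Delta_0\ge c/D ,
\end{equation}
with $c$ independent of the orbitals and of the selection.

The reason is that a cusp is poorly approximated by matrices of low rank, a mechanism known for Coulomb systems \cite{Sobolev}. Any combination $\Phi$ of these states involves at most $ND$ orbitals. For $\alpha$ and $\br$ as in \eqref{Window}, its oscillator coefficients $\Phi_{(n,m;\br)}$ therefore form a matrix in $(n,m)$ of rank at most $ND$. Consider the block $\lambda<n,m<3\lambda$. There the exact coefficients equal $G+G'$, where
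\begin{equation*}
G_{nm}=\frac{a_{\bn}^\alpha}{\sqrt{\varepsilon_{\bn}}}=-g_\alpha\int_0^\infty\!\dd\tau\,e^{-\tau(\varepsilon_{\bn}-E_0)}\,t_{nm}(\Psi_{\alpha\br}).
\end{equation*}
The argument for \eqref{Others} applies to the whole block, so in the Hilbert--Schmidt norm $\|G'\|_{\mathrm{HS}}^2\le C\lambda^{-2}$. By \eqref{Window}, $\|G\|_{\mathrm{HS}}^2\ge c\lambda^{-3/2}$. The matrix $t_{nm}(f)$ represents multiplication by $f$ and has operator norm at most $\sup|f|$. The exponential factorizes in $n$ and $m$, so the operator norm of $G$ is at most $C/\lambda$.

By the Eckart--Young theorem, the best approximation of rank $ND$ removes only the $ND$ largest singular values of $G$. The remainder has squared Hilbert--Schmidt norm at least $c\lambda^{-3/2}-CND\lambda^{-2}$. For $\lambda=C'D^2$ with large $C'$, the first term dominates both the second one and the contribution of $G'$. Since $\varepsilon_{\bn}>\lambda$ on the block, $\|\Phi-\Psi\|_e^2\ge c\lambda^{-1/2}$, and \eqref{Result4} follows from \eqref{RitzLow}.

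The rate $1/D$ equals the transcorrelated rate $D^{-3/N}$ for $N=3$ and is faster for every $N\ge4$. The lower bounds concern the bare Hamiltonian in a Fock basis, so they do not restrict effective interactions or explicitly correlated states. The gain carries over to correlations. By Section~II, the approximate ground state differs from the exact one by $O(\Delta_0^{1/2})$ in the energy norm, so all reduced density matrices converge at least this fast in the trace norm.

All our statements are asymptotic in $D$ at fixed particle number and fixed finite couplings. The constants may grow quickly with $N$ and $|g|$. We have performed no numerical calculations, and the basis size at which the new rules overtake the energy cut-off in a given system remains to be determined.

\section{Conclusions}
We have found the optimal convergence of exact diagonalization for harmonically trapped one-dimensional bosons and mixtures with contact forces. The energy cut-off gives an error of order $D^{-1/(2N)}$, because almost all of its states are of little importance. Keeping one fast pair and weakly excited spectators gives order $D^{-1/3}$ for any number of particles. This exponent is the best possible for oscillator orbitals, and the optimal prefactor is fixed by the contact amplitudes through \eqref{Constant}. With local cosine orbitals the same idea gives order $1/D$, which no Fock basis can surpass.

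\begin{thebibliography}{99}
\bibitem{Serwane} F. Serwane {\it et al.}, Science {\bf 332}, 336 (2011).
\bibitem{Wenz} A. N. Wenz {\it et al.}, Science {\bf 342}, 457 (2013).
\bibitem{Review} T. Sowi\'nski and M. \'A. Garc\'ia-March, Rep. Prog. Phys. {\bf 82}, 104401 (2019).
\bibitem{Haugset} T. Haugset and H. Haugerud, Phys. Rev. A {\bf 57}, 3809 (1998).
\bibitem{Deuretzbacher} F. Deuretzbacher, K. Bongs, K. Sengstock, and D. Pfannkuche, Phys. Rev. A {\bf 75}, 013614 (2007).
\bibitem{Plodzien} M. P\l{}odzie\'n, D. Wiater, A. Chrostowski, and T. Sowi\'nski, arXiv:1803.08387.
\bibitem{Chrostowski} A. Chrostowski and T. Sowi\'nski, arXiv:1908.02084.
\bibitem{Rojo} A. Rojo-Franc\`as, F. Isaule, and B. Juli\'a-D\'iaz, arXiv:2202.12749.
\bibitem{Rammelmuller} L. Rammelm\"uller, D. Huber, and A. G. Volosniev, arXiv:2202.04603.
\bibitem{Grining} T. Grining {\it et al.}, New J. Phys. {\bf 17}, 115001 (2015).
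\bibitem{Brauneis} F. Brauneis, H.-W. Hammer, S. M. Reimann, and A. G. Volosniev, arXiv:2408.10052.
\bibitem{Hryniuk} D. A. Hryniuk, M. Pa\'ntak, and K. Rz\k{a}\.zewski, arXiv:2611.40167.
\bibitem{Koscik} P. Ko\'scik, arXiv:1804.05585.
\bibitem{Ernst} T. Ernst, D. W. Hallwood, J. Gulliksen, H.-D. Meyer, and J. Brand, Phys. Rev. A {\bf 84}, 023623 (2011).
\bibitem{Jeszenszki} P. Jeszenszki, H. Luo, A. Alavi, and J. Brand, Phys. Rev. A {\bf 98}, 053627 (2018).
\bibitem{Roth} R. Roth, Phys. Rev. C {\bf 79}, 064324 (2009).
\bibitem{Chergui} L. Chergui, J. Bengtsson, J. Bjerlin, P. St\"urmer, G. M. Kavoulakis, and S. M. Reimann, arXiv:2302.00385.
\bibitem{Yserentant} H. Yserentant, Numer. Math. {\bf 98}, 731 (2004).
\bibitem{Kreusler} H.-C. Kreusler and H. Yserentant, Numer. Math. {\bf 121}, 781 (2012).
\bibitem{Griebel} M. Griebel and J. Hamaekers, arXiv:2606.20385.
\bibitem{Flad} H.-J. Flad, W. Hackbusch, and R. Schneider, ESAIM: M2AN {\bf 41}, 261 (2007).
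\bibitem{Strang} G. Strang and G. J. Fix, {\it An Analysis of the Finite Element Method} (Prentice-Hall, 1973), Chap.~6.
\bibitem{Olshanii} M. Olshanii and V. Dunjko, Phys. Rev. Lett. {\bf 91}, 090401 (2003).
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Faddeev} L. D. Faddeev, Sov. Phys. JETP {\bf 12}, 1014 (1961).
\bibitem{LiebMattis} E. Lieb and D. Mattis, Phys. Rev. {\bf 125}, 164 (1962).
\bibitem{DeVore} R. A. DeVore, Acta Numerica {\bf 7}, 51 (1998).
\bibitem{Szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975), Sec.~8.22.
\bibitem{Coifman} R. R. Coifman and Y. Meyer, C. R. Acad. Sci. Paris, S\'er.~I {\bf 312}, 259 (1991).
\bibitem{Sobolev} A. V. Sobolev, J. Funct. Anal. {\bf 283}, 109604 (2022).
\end{thebibliography}

\end{document}
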